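\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pair}{\mathcal{P}}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Area Bounds for Drawing Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the worst-case area needed to draw a medium so that the edges of each token are translates of one another and each vertex is at least unit distance from its nonincident edges. Every $n$-state medium has such a drawing on a grid of area $O(n^4\log^2 n)$, and some media need area $\Omega(n^4/\log^{22}n)$. Median graphs already force the exponent four. For projections of minimum-dimension lattice embeddings, the correct exponent is six.
\end{abstract}

\section{Introduction}

A \emph{medium}~\cite{EFO} is a system of states acted on by reversible tokens. The orderings of a finite set form a medium, as do the cells of a hyperplane arrangement. In a good picture of a medium, each token should always move a state by the same displacement, and one should be able to see which edges meet which states. We study how large such a picture must be.

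We work with the state transition graphs of media, which are exactly the \emph{partial cubes}~\cite{EFO,IK}. A partial cube is a subset of $\{0,1\}^d$, with two points adjacent when they differ in one coordinate, in which graph distance agrees with Hamming distance. We discard constant coordinates. The edges that change coordinate $i$ form the $i$th \emph{class}. A class consists of the transitions of one token and its reverse, and the partition into classes does not depend on the embedding. With $n\ge2$ vertices and $m$ edges, we have $d\le n-1\le m\le\frac12 n\log_2 n$. The coordinates can be recovered from the graph in $O(n^2)$ time~\cite{Epp-recog}, so we take them as given.

We call a drawing of a medium a \emph{token drawing} if it has the following properties.
\begin{enumerate}
\item\label{p:distinct} The vertices are distinct points of the plane, and the edges are line segments.
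\item\label{p:sep} Each vertex has distance at least one from every edge not incident to it.
\item\label{p:trans} Any two edges of the same class are translates of each other.
\end{enumerate}
Width, height, and area refer to the axis-parallel bounding box. Our constructions use integer coordinates, while our lower bounds allow real ones.

Eppstein~\cite{Epp-draw} constructed token drawings of all media by projecting lattice embeddings onto the plane. He proved an $O(n^2)$ area bound when the medium is a product of paths, and asked whether the same bound can be achieved for more general classes of media. His projection can have exponential area, as we note in Section~\ref{sec:upper}. Without property~\ref{p:trans}, quadratic area always suffices: Bekos et al.~\cite{Bekos} achieve it for all bipartite graphs, and show that it is necessary for stars. We know of no earlier polynomial upper bound, or superquadratic lower bound, for token drawings of general media.

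We show that every medium has a token drawing of area $O(n^2m^2)=O(n^4\log^2n)$ (Theorem~\ref{thm:upper}), and that this is optimal up to a polylogarithmic factor (Theorem~\ref{thm:lower}). The quadratic bound does extend to products of trees (Proposition~\ref{prop:trees}), but median graphs can require area $n^{4-o(1)}$ (Theorem~\ref{thm:median}). Finally, if one insists on projecting a minimum-dimension lattice embedding, as proposed in~\cite{Epp-draw}, the worst-case area is $n^6$ up to a polylogarithmic factor (Theorem~\ref{thm:lattice}).

\section{Drawing arbitrary media}\label{sec:upper}

As in~\cite{Epp-draw}, we choose integer vectors $X$ and $Y$ and place each vertex $p$ at $(X\cdot p,Y\cdot p)$. This guarantees property~\ref{p:trans}. The rule used there makes $X_i$ so large that the slices $p_i=0$ and $p_i=1$ are separated by the first $i$ terms of $X\cdot p$. For the $2d$-cycle, with vertices $1^a0^{d-a}$ and $0^a1^{d-a}$, this forces $X_i>X_1+\cdots+X_{i-1}$, and the area is exponential.

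We instead let the slices interleave, and charge each possible conflict to the last coordinate that it involves. Bhattacharya, Das, and Ganguly~\cite{BDG} used this kind of charging to find small weights giving distinct sums to the members of a set family. Edges cause an additional difficulty: a vertex close to one endpoint of an edge can rule out a large fraction of the possible slopes of that edge. We control this by a divisibility condition on $X$.

Let $m_i$ be the number of edges in class $i$, and number the classes so that $m_1\ge m_2\ge\cdots\ge m_d$. A \emph{test} is a pair $(e,r)$ consisting of an edge $e$ and a vertex $r$ not incident to it. Given a test, let $j$ be the class of $e$, let $o$ be the endpoint of $e$ with $o_j=r_j$, and let $\delta=r-o$. Then $\delta$ is a nonzero vector with entries in $\{-1,0,1\}$, and $\delta_j=0$. The \emph{level} of the test is the largest $\ell$ with $\delta_\ell\ne0$. Let $c_i$ be the number of tests of level $i$, so that $\sum c_i\le nm$. Let $P_i$ be the least power of two that is at least $8nm_i$, and define
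\[
X_i=P_i\left\lceil\frac{8c_i+2n}{P_i}\right\rceil .
\]
By our numbering, $P_j$ divides $X_i$ whenever $i\le j$.

The signed vertical distance from $r$ to the line through $e$ is
\[
h=Y\cdot\delta-\frac{X\cdot\delta}{X_j}\,Y_j ,
\]
and we say that the test \emph{passes} if $|h|\ge2$. A test of level $\ell$ is \emph{ordinary} if $\ell>j$ or $X\cdot\delta=0$. In this case $h$ depends only on $Y_1,\dots,Y_\ell$, and we assign the test to step $\ell$. Every other test is \emph{special}. For a special test, $h$ depends only on $Y_1,\dots,Y_j$, and we assign it to step $j$.

In step $i$, for $i=1,\dots,d$, we choose $Y_i\in\{1,\dots,X_i\}$ so that all tests assigned to that step pass, and so that $Y_i/X_i$ differs from all the earlier slopes.

\begin{lemma}\label{lem:greedy}
In every step, a suitable value of $Y_i$ exists.
\end{lemma}

\begin{proof}
In an ordinary test assigned to step $i$, the coefficient of $Y_i$ in $h$ is $\pm1$. The test excludes an open interval of length four, and hence at most four integers. There are at most $c_i$ such tests.

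In a special test assigned to step $i$, the vector $\delta$ is supported on coordinates smaller than $i$, so $X\cdot\delta$ is a nonzero multiple of $P_i$. The coefficient of $Y_i$ in $h$ therefore has absolute value at least $P_i/X_i$. The test excludes an open interval of length at most $4X_i/P_i$. As this bound is an integer, it also bounds the number of excluded values. There are at most $nm_i$ such tests, which together exclude at most $4nm_iX_i/P_i\le X_i/2$ values.

The earlier slopes exclude fewer than $n$ more. In total, fewer than $4c_i+X_i/2+n\le X_i$ values are excluded.
\end{proof}

\begin{theorem}\label{thm:upper}
Every medium with $n$ states and $m$ edges has a token drawing with integer coordinates, of width and height at most $26nm$, in which edges of different classes have different slopes. The drawing can be found in $O(nm)$ time, and its area is $O(n^4\log^2n)$.
\end{theorem}

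\begin{proof}
All slopes lie in $(0,1]$ and all tests pass, so each vertex has distance at least $\sqrt2$ from the line through any nonincident edge. Every vertex has an incident edge, and no edge has length zero, so the vertices are also distinct. The width and the height are at most
\[
\sum_i X_i\le\sum_i(8c_i+2n+16nm_i)\le 26nm .
\]

For the time bound, we count operations on $O(\log n)$-bit integers. Radix sort the vertices, treating coordinate $d$ as the most significant. The last coordinate in which two vertices differ is the maximum of the corresponding values for the consecutive pairs between them, so these values can all be tabulated in $O(n^2)$ time. We can then compute $X$ and distribute the tests among the steps in $O(nm)$ time. In step $i$ we maintain $\sum_{k<i}Y_kp_k$ for every vertex $p$, from which the interval excluded by each test is found in constant time. We record the endpoints of these intervals in an array of length $X_i$, and scan the array for a free value. The total time is $O(nm+\sum X_i)=O(nm)$.
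\end{proof}

Before turning to lower bounds, we record one class beyond the products of paths for which quadratic area suffices. The proof combines the mixed-radix placement of~\cite{Epp-draw} with the familiar dominance drawing of a tree.

\begin{proposition}\label{prop:trees}
Every $n$-vertex Cartesian product of trees has a token drawing on the $n\times n$ grid.
\end{proposition}

\begin{proof}
We find a drawing with property~\ref{p:trans} in which each of the coordinates $x$ and $y$ is a bijection onto $\{0,\dots,n-1\}$, and in which the closed bounding box of each edge contains no third vertex. Such a drawing has property~\ref{p:sep}.

For a rooted tree, let $x$ be the preorder number, and let $y$ be the preorder number after reversing the order of the children of every vertex. Coordinatewise order is then the ancestor order, so the boxes are empty. Each class is a single edge.

Given such drawings of two media with $n_1$ and $n_2$ states, place the state $(a,b)$ of their product at $(x(a)+n_1x(b),\,n_2y(a)+y(b))$. Both coordinates are again bijections, and property~\ref{p:trans} is preserved. If $(a'',b'')$ lies in the box of an edge from $(a,b)$ to $(a',b)$, then its $x$-coordinate forces $b''=b$. Thus $a''$ lies in the box of $aa'$, and equals $a$ or $a'$. Edges of the second factor are handled in the same way, using the $y$-coordinate.
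\end{proof}

\section{Down-sets and pairings}\label{sec:pairings}

A \emph{down-set} on $[d]=\{1,\dots,d\}$ is a family $\F$ of subsets of $[d]$ that contains every singleton and is closed under taking subsets. It forms a partial cube, because we can walk from $A$ down to $A\cap B$ and then up to $B$. The \emph{link} of an element $j$ is
\[
\F_j=\{A\subseteq[d]\setminus\{j\} : A\cup\{j\}\in\F\}.
\]
In this section we give a combinatorial condition on the links that forces every token drawing of $\F$ to be large. We assume that $d\ge3$, translate the drawing so that $\emptyset$ is at the origin, and write $v_i=(x_i,y_i)$ for the position of $\{i\}$. For any weights $\xi_i$, we abbreviate $\sum_{i\in A}\xi_i$ to $\xi(A)$.

\begin{lemma}\label{lem:linear}
In a token drawing of a down-set, each set $A$ is placed at $v(A)$.
\end{lemma}

\begin{proof}
Suppose that a four-cycle has a vertex at $z$, with its two neighbors at $z+a$ and $z+b$. Opposite edges of the cycle belong to the same class, so its fourth vertex has both the form $z+a\pm b$ and the form $z+b\pm a$. Since $0$, $a$, and $b$ are distinct, this vertex must be $z+a+b$. The lemma follows by induction on $|A|$, using a four-cycle through $A$ and $A\setminus\{i,j\}$ for distinct $i,j\in A$.
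\end{proof}

We next view the drawing along the direction of its widest edge.

\begin{lemma}\label{lem:shear}
In a token drawing of a down-set, let $j$ maximize $|x_j|$. Then $x_j\ne0$. If we set $\xi_i=x_i/x_j$ and $\eta_i=y_i-\xi_iy_j$, then no two distinct sets $A,B\in\F_j$ satisfy
\begin{equation}\label{eq:close}
|\xi(A)-\xi(B)|<1\quad\text{and}\quad|\eta(A)-\eta(B)|<1 .
\end{equation}
\end{lemma}

\begin{proof}
If $x_j=0$, then all singletons lie on the $y$-axis. Two of them are on the same side of the origin, and the nearer one lies on the edge leading to the farther one. This is impossible.

Suppose that $A$ and $B$ satisfy~\eqref{eq:close}, and name them so that $t=\xi(B)-\xi(A)$ lies in $[0,1)$. The point $v(A)+tv_j$ is on the edge from $A$ to $A\cup\{j\}$, and
\[
v(B)-\bigl(v(A)+tv_j\bigr)=\bigl(0,\eta(B)-\eta(A)\bigr).
\]
Since $B$ is not an endpoint of this edge, property~\ref{p:sep} is violated.
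\end{proof}

Now fix integers $k\ge1$ and $w<d$, and put
\[
u=\binom wk,\qquad H=\left\lfloor\frac{u}{90k^2}\right\rfloor ,
\]
where we assume that $H\ge1$. A \emph{pairing} on a $w$-element set $V\subset[d]$ is a list of at least $u/4$ pairs $(A_s,B_s)$ of $k$-element subsets of $V$, in which no subset occurs twice.

\begin{lemma}\label{lem:pairings}
For each $V$ there is a collection $\Pair(V)$ of at most $u^d$ pairings with the following property. For all $\xi\in[-1,1]^V$ and $\eta\in[-2H,2H]^V$, there is a pairing in $\Pair(V)$ all of whose pairs satisfy~\eqref{eq:close}.
\end{lemma}

\begin{proof}
Put $a_i=\lfloor2k\xi_i\rfloor$ and $b_i=\lfloor2k\eta_i\rfloor$. The point $(a_i,b_i)$ lies in the integer box $[-2k,2k]\times[-4kH,4kH]$, which has
\[
(4k+1)(8kH+1)\le45k^2H\le u/2
\]
points. Hence there are at most $u^d$ possibilities for the vectors $a$ and $b$, and it suffices to define one pairing for each.

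Label each $k$-element set $A\subseteq V$ by $(\lfloor a(A)/k\rfloor,\lfloor b(A)/k\rfloor)$, which is a point of the same box. Pair up sets with equal labels, leaving at most one set per label unpaired. This gives at least $u/4$ pairs. If $A$ and $B$ are paired, then $|a(A)-a(B)|<k$. The rounding errors $2k\xi(A)-a(A)$ and $2k\xi(B)-a(B)$ both lie in $[0,k)$, so $|\xi(A)-\xi(B)|<1$. The same argument applies to $\eta$.
\end{proof}

Fix one such collection for each $V$. We say that an element $j$ is \emph{blocked} in $\F$ if, for some $w$-element set $V\subseteq[d]\setminus\{j\}$, every pairing in $\Pair(V)$ contains a pair whose two sets both belong to $\F_j$.

\begin{lemma}\label{lem:blocked}
If every element is blocked in $\F$, then every token drawing of $\F$ has $\max_i|x_i|>H$ and $\max_i|y_i|>H$.
\end{lemma}

\begin{proof}
Suppose that $|y_i|\le H$ for all $i$, and define $j$, $\xi$, and $\eta$ as in Lemma~\ref{lem:shear}. Then $|\xi_i|\le1$ and $|\eta_i|\le2H$. Let $V$ be the set that shows $j$ to be blocked. The pairing given by Lemma~\ref{lem:pairings} contains a pair in $\F_j$, contradicting Lemma~\ref{lem:shear}. Exchanging the two axes gives the bound on $\max_i|x_i|$.
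\end{proof}

\section{Media that require large area}\label{sec:lower}

We now look for down-sets, with only about $\sqrt u$ members, in which every element is blocked. We choose them at random and take a union bound over the pairings. This strategy comes from work on labelings with distinct sums. Bollob\'as and Pikhurko~\cite{BP} used it for graphs. Axenovich, Caro, and Yuster~\cite{ACY} extended it to hypergraphs of fixed uniformity, proving that labels of size $N^{2-\epsilon}$ can be needed to give $N$ sets distinct sums. Our families must also be closed under subsets. To lose only a polylogarithmic factor we let $k$ grow, and we then cannot afford to pay for the $2^k$ subsets of each random $k$-element set without making use of them. We therefore choose larger random sets, and find the conflicts among their middle-sized subsets.

We need Janson's inequality~\cite{Janson,RW}, in the following form. Let $R$ be a random subset of a finite set, with elements included independently, and let $(Q_\alpha)$ be a finite indexed family of nonempty subsets, with repetitions allowed. Put
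\[
\mu=\sum_\alpha\Pr[Q_\alpha\subseteq R],\qquad
\Delta=\sum_{(\alpha,\beta):\,Q_\alpha\cap Q_\beta\ne\emptyset}\Pr[Q_\alpha\cup Q_\beta\subseteq R],
\]
where the second sum is over ordered pairs and includes the terms with $\alpha=\beta$. Then the probability that $R$ contains no $Q_\alpha$ is at most $\exp(-\mu^2/(2\Delta))$.

Let $k$ be large, let $2k^3\le w\le4k^3$, and let $d=w+1$. Define
\[
C=\binom{2k}{k},\qquad Z=\binom{w-k}{k},\qquad
\lambda=\sqrt{\frac{80\,d\ln u}{u}},\qquad\theta=\frac{\lambda}{Z}.
\]
Since $k^{2k}\le u\le w^k$ and $C\le4^k$, we have $H\ge1$ and $C\lambda\le1$ for large $k$. Mark each $(2k+1)$-element subset of $[d]$ red with probability $\theta$, and also mark it blue with probability $\theta$, making all choices independently. Let $\F$ consist of all subsets of marked sets, together with the empty set and the singletons.

\begin{lemma}\label{lem:random}
The expected size of $\F$ is $O(k^4\sqrt{u\ln u})$. With probability at least $1-du^{-d}$, every element is blocked in $\F$.
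\end{lemma}

\begin{proof}
Counting the $k$-element subsets of $2k$-element sets in two ways gives $uZ=C\binom w{2k}$. The expected number of marks is therefore
\[
2\theta\binom d{2k+1}=\frac{2d}{2k+1}\cdot\frac{\lambda u}{C}.
\]
Each marked set has $2^{2k+1}\le4\sqrt k\,C$ subsets. So the expected size of $\F$ is at most $d+1+O(k^{5/2}\lambda u)=O(k^4\sqrt{u\ln u})$.

Fix $j$, let $V=[d]\setminus\{j\}$, and fix a pairing on $V$ with $L\ge u/4$ pairs. We apply Janson's inequality to the triples $(s,S,T)$, where $S$ and $T$ are $2k$-element subsets of $V$ containing $A_s$ and $B_s$ respectively. The event for such a triple is that $S\cup\{j\}$ is red and $T\cup\{j\}$ is blue. It implies that $A_s,B_s\in\F_j$. We have
\[
\mu=LZ^2\theta^2=L\lambda^2\ge20\,d\ln u .
\]

Two triples $(s,S,T)$ and $(s',S',T')$ contribute to $\Delta$ only if $S=S'$ or $T=T'$. Suppose first that $S=S'$ and $T\ne T'$. Given the first triple, there are at most $C$ choices for $s'$, because $A_{s'}\subseteq S$. There are then at most $Z$ choices for $T'$. These terms contribute at most $\mu CZ\theta=\mu C\lambda\le\mu$. The same bound holds for the terms with $S\ne S'$ and $T=T'$.

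It remains to consider the terms with $S=S'$ and $T=T'$. For $k$-element sets $A,A'\subseteq V$, let $g(A,A')$ be the fraction of the $2k$-element supersets of $A$ in $V$ that also contain $A'$. If $|A'\setminus A|=t$, then $g(A,A')=\binom kt/\binom{w-k}t$. For each $A$ there are $\binom kt\binom{w-k}t$ such sets $A'$. Using $w-2k\ge k^3$, we obtain
\[
\sum_{A'}g(A,A')^2=\sum_{t=0}^k\frac{\binom kt^3}{\binom{w-k}t}
\le\sum_{t=0}^k\frac{k^{3t}}{(t!)^2(w-2k)^t}<3 .
\]
No set occurs twice in the pairing, so by the Cauchy--Schwarz inequality the remaining terms contribute
\[
\lambda^2\sum_s\sum_{s'}g(A_s,A_{s'})\,g(B_s,B_{s'})\le3L\lambda^2=3\mu .
\]

Thus $\Delta\le5\mu$, and the probability that no pair lies in $\F_j$ is at most $e^{-\mu/10}\le u^{-2d}$. A union bound over the $d$ choices of $j$, and the at most $u^d$ pairings in $\Pair(V)$, completes the proof.
\end{proof}

\begin{lemma}\label{lem:hard}
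For every sufficiently large $n$ there is a down-set with at most $n/2$ members, on $d=O(\log^3n)$ elements, such that in every token drawing both $\max_i|x_i|$ and $\max_i|y_i|$ are $\Omega(n^2/\log^{11}n)$.
\end{lemma}

\begin{proof}
Let $u_0=\gamma n^2/\ln^9n$, for a small constant $\gamma>0$. In the range $2k^3\le w\le4k^3$, increasing $w$ by one at most doubles $\binom wk$. Moreover, for large $k$,
\[
\binom{4k^3}{k}\ge2^k\binom{2k^3}{k}\ge\binom{2(k+1)^3}{k+1},
\]
because the ratio of the last two binomial coefficients is $O(k^2)$. We can therefore choose $k$ and $w$ in this range with $u_0/2\le u\le u_0$.

Now $k\le\ln u\le2\ln n$, so $d=O(\log^3n)$ and $H=\Omega(n^2/\log^{11}n)$. By Lemma~\ref{lem:random}, the expected size of $\F$ is $O(\sqrt\gamma\,n)$, which is at most $n/4$ if $\gamma$ is small enough. By Markov's inequality, $|\F|\le n/2$ with probability at least $1/2$. So some outcome has this size bound and has every element blocked, and Lemma~\ref{lem:blocked} applies to it.
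\end{proof}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is an $n$-state medium all of whose token drawings have width and height $\Omega(n^2/\log^{11}n)$, and hence area $\Omega(n^4/\log^{22}n)$.
\end{theorem}

\begin{proof}
Attach a path to one vertex of the down-set of Lemma~\ref{lem:hard}, to bring the number of vertices up to $n$. The result is a partial cube, and each of its token drawings contains a token drawing of the down-set.
\end{proof}

One might hope for better from \emph{median graphs}, the partial cubes whose vertex sets are closed under the coordinatewise majority of three vertices. These include the products of trees. However, the cliques of any graph form a median graph, called its simplex graph~\cite{BV}, and they also form a down-set to which Lemma~\ref{lem:blocked} can be applied.

\begin{theorem}\label{thm:median}
For every fixed $\epsilon>0$ and every sufficiently large $n$, there is an $n$-vertex median graph all of whose token drawings have area $\Omega(n^{4-\epsilon})$.
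\end{theorem}

\begin{proof}
Fix $k\ge3$ with $16/(k+3)\le\epsilon$. Implied constants in this proof may depend on $k$. For large $d$, put
\[
\kappa=k+2,\qquad\rho=d^{-1/\kappa},\qquad w=\lfloor\rho d/2\rfloor .
\]
Let $\F$ be the family of cliques of a random graph on $[d]$ with edge probability $\rho$. Every integer $a$ satisfies $(a-\kappa)(a-\kappa-1)\ge0$, or equivalently $a-a(a-1)/(2\kappa)\le(\kappa+1)/2$. The expected size of $\F$ is therefore
\[
\sum_a\binom da\rho^{a(a-1)/2}\le\sum_a\frac{d^{(\kappa+1)/2}}{a!}=O(d^{(k+3)/2}).
\]

By the Chernoff bound, all degrees are at least $w$ with probability $1-o(1)$. Fix $j$, and condition on any choice of the edges at $j$ that gives it degree at least $w$. Let $V$ consist of its first $w$ neighbors. The edges within $V$ are still independent, and every clique in $V$ belongs to $\F_j$.

Fix a pairing in $\Pair(V)$, and keep only the pairs having the most common value of $|A_s\cap B_s|$. This leaves $L\ge u/(4k)=\Omega(w^k)$ pairs. Let $Q_s$ be the set of edges needed to make both $A_s$ and $B_s$ cliques. All the sets $Q_s$ have the same size, so in Janson's inequality
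\[
\frac{\Delta}{\mu^2}=\frac1{L^2}\sum_{(s,s'):\,Q_s\cap Q_{s'}\ne\emptyset}\rho^{-|Q_s\cap Q_{s'}|}.
\]
For a term of this sum, put $W=A_s\cup B_s$, and let $a$ be the larger of $|A_{s'}\cap W|$ and $|B_{s'}\cap W|$. Then $2\le a\le k$ and $|Q_s\cap Q_{s'}|\le a(a-1)$. Since no set occurs twice in the pairing, there are $O(w^{k-a})$ choices of $s'$ for each $s$ and $a$. Hence
\[
\frac{\Delta}{\mu^2}
=O\Bigl(\sum_{a=2}^kw^{-a}\rho^{-a(a-1)}\Bigr)
=O\Bigl(\sum_{a=2}^kd^{-a(\kappa-a)/\kappa}\Bigr)
=O(d^{-2k/(k+2)})=O(d^{-6/5}).
\]
The probability that no pair lies in $\F_j$ is thus $\exp(-\Omega(d^{6/5}))$. There are only $\exp(O(d\log d))$ pairings to consider for each $j$, so with probability $1-o(1)$ every element is blocked.

Take $d=\lfloor\gamma n^{2/(k+3)}\rfloor$, with $\gamma>0$ small enough that the expected size of $\F$ is at most $n/2$. Some outcome then has at most $n$ cliques and has every element blocked. By Lemma~\ref{lem:blocked}, its token drawings have width and height greater than
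\[
H=\Theta(d^{k(k+1)/(k+2)})=\Omega(d^{k-1})=\Omega(n^{2-8/(k+3)}).
\]
Attaching a path gives a median graph with exactly $n$ vertices.
\end{proof}

\section{Projections of lattice embeddings}

The drawings of Theorem~\ref{thm:upper} project a hypercube embedding, so that each class has its own vector. The approach of~\cite{Epp-draw} is first to embed the medium isometrically into a lattice $\Z^d$ of the least possible dimension, using the algorithm of~\cite{Epp-lattice}, and then to project. Classes that share a lattice axis must then share a vector. We show that this restriction raises the exponent from four to six.

Define a \emph{lattice drawing} of an isometric embedding into $\Z^d$ to be a linear projection onto the plane that has properties~\ref{p:distinct} and~\ref{p:sep}. The edges of a class are parallel in any such embedding, so every lattice drawing is a token drawing.

\begin{theorem}\label{thm:lattice}
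Every isometric lattice embedding of an $n$-state medium has a lattice drawing with integer coordinates and area at most $4n^6$, in which edges along different lattice axes have different slopes. For every sufficiently large $n$, there is an $n$-state medium for which every lattice drawing of every minimum-dimension embedding has area $\Omega(n^6/\log^{28}n)$.
\end{theorem}

\begin{proof}
For the upper bound, discard constant coordinates, so that $d<n$. Set $X_i=2n^2$ for all $i$. Choose $Y_1,\dots,Y_d$ in order, as distinct members of $\{2,4,\dots,2n^2\}$, so that the values $Y\cdot p$ at the vertices are distinct. Each pair of vertices excludes at most one value for the last coordinate in which the two differ. Since $\binom n2+d<n^2$, a choice is always available.

All $x$-coordinates are multiples of $2n^2$, and each edge joins two consecutive multiples. A vertex not incident to an edge is therefore either at horizontal distance at least $2n^2$ from the edge, or directly above or below one of its endpoints at distance at least two. As all slopes lie in $(0,1]$, property~\ref{p:sep} holds in both cases. The graph has diameter less than $n$, so the width and height are at most $2n^3$.

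For the lower bound, view the down-set $\F$ of Lemma~\ref{lem:hard} as a subset of $\{0,1\}^d\subset\Z^d$. Let $\ell=\lfloor n/(4d)\rfloor$, and add to $\F$ the $2d$ \emph{arms}: the lattice paths of length $\ell$ that leave the origin along the positive and negative coordinate axes. The resulting set has at most $n$ points, and we lengthen one arm until it has exactly $n$. This set is closed under moving a nonzero coordinate one step toward zero. Any two of its points $p$ and $q$ are therefore joined within it by a shortest lattice path, through the coordinatewise median of $p$, $q$, and the origin. So it is an isometric subset of $\Z^d$, and defines a medium.

Consider any isometric embedding of this medium into $\Z^{d'}$. Any two arms together form a shortest path, and a shortest lattice path cannot use both a unit vector and its negative. Thus no signed unit vector is used as an outward step by two different arms. It follows that $d'\ge d$, so $d$ is the minimum dimension. It also follows that, when $d'=d$, each arm uses only one signed unit vector.

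A lattice drawing of such an embedding contains a token drawing of $\F$, and draws the $i$th positive arm as at least $\ell$ consecutive copies of $v_i$. Its width is at least $\ell\max_i|x_i|$ and its height is at least $\ell\max_i|y_i|$. By Lemma~\ref{lem:hard}, both are $\Omega(n^3/\log^{14}n)$.
\end{proof}

\section{Conclusions and open problems}

We have found the exponent of the worst-case area for token drawings of media and of median graphs, and for projections of minimum-dimension lattice embeddings. Several questions remain.

\begin{itemize}
\item We have not determined the exact order of growth: the worst-case area of a token drawing lies between $\Omega(n^4/\log^{22}n)$ and $O(n^4\log^2n)$. We do not expect the power of the logarithm in the lower bound to be sharp. Is area $O(n^4)$, or even $o(n^4)$, always enough?

\item Our lower bound for median graphs loses a factor of $n^\epsilon$. Can this loss be made polylogarithmic? Is there an explicit family of media, median or not, that requires area $n^{4-o(1)}$?

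\item Products of trees have token drawings of quadratic area, and median graphs in general do not. What is the correct bound for planar partial cubes, or for media of bounded lattice dimension?
\end{itemize}

\end{document}
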